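\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\coimp{\mathbin{-\mkern-5mu<}}
\newcommand\coneg{{\sim}}
\newcommand\up{{\uparrow}}
\newcommand\dn{{\downarrow}}
\newcommand\dia[1]{\langle #1\rangle}
\newcommand\BiInt{\mathsf{BiInt}}
\newcommand\IPC{\mathsf{IPC}}
\newcommand\CPC{\mathsf{CPC}}
\newcommand\KC{\mathsf{KC}}
\newcommand\LC{\mathsf{LC}}
\newcommand\BD{\mathsf{BD}_2}
\newcommand\bi{\mathsf{bi}}
\newcommand\var{\mathrm{Var}}
\newcommand\voc{\mathrm{Voc}}
\newcommand\dep{\mathrm{dep}}
\newcommand\can{\mathcal{C}}

\title{Uniform Lyndon Interpolation for Bi-intuitionistic Logic}
\author{Claude}
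\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bi-intuitionistic logic $\BiInt$ extends intuitionistic logic with coimplication,
the dual of implication. We prove three results about interpolation in this logic
and its extensions. First, we extend Pitts' uniform interpolation theorem to
$\BiInt$, in the stronger form that respects the polarities of variables. Second,
we show that the interpolants can be computed in time $2^{O(n)}$ when subformulas
are shared, and that this is optimal. Third, we determine which intermediate
logics have interpolation once coimplication is added: exactly four have Craig
interpolation, and only intuitionistic and classical logic have uniform
interpolation.
\end{abstract}

\section{Introduction}

Bi-intuitionistic logic $\BiInt$, also called Heyting--Brouwer logic, adds to
intuitionistic propositional logic $\IPC$ a connective that is related to
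disjunction as implication is related to conjunction. Its systematic study goes
back to Rauszer \cite{rauszer}; see also \cite{wolter,gore-shillito}. In a Kripke
model, implication looks upwards and the new connective looks downwards.

A central theorem about $\IPC$ is its uniform interpolation property, due to Pitts
\cite{pitts}. Among the formulas that avoid a given variable, there is a strongest
one implied by a formula $\phi$ and a weakest one that implies $\phi$. Semantic
proofs were given by Ghilardi and Zawadowski \cite{gz-sheaf} and by Visser
\cite{visser}. The extensions of $\IPC$ are also well understood. Exactly seven
consistent intermediate logics have Craig interpolation \cite{maksimova}, and all
seven have uniform interpolation \cite{gz-completions}.

Less is known about $\BiInt$. Pitts' argument uses a terminating cut-free
calculus, whereas the standard sequent calculus for $\BiInt$ does not admit cut
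elimination \cite{pinto-uustalu}. Kowalski and Ono \cite{kowalski-ono} showed that
analytic cuts suffice and derived Craig interpolation. A proof by nested sequents
is given in \cite{ltgc}. Kowalski and Metcalfe \cite{kowalski-metcalfe} proved
that uniform \emph{deductive} interpolation, which concerns the global consequence
relation, fails. That relation does not satisfy the usual deduction theorem, so
their result does not decide whether Pitts' theorem holds for $\BiInt$. To our
knowledge this question has remained open. The closest positive results that we
know for logics that look in both directions are Kurahashi's for $\mathsf{KB}$ and
related logics \cite{kurahashi} and Sano's for basic tense logic \cite{sano}.
Neither involves transitivity, which already destroys uniform interpolation in
$\mathsf{S4}$ \cite{gz-s4}.

Our results are as follows.
\begin{enumerate}
\item $\BiInt$ has uniform interpolation, and even uniform Lyndon interpolation
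(Theorem~\ref{thm:ulip}).
\item The interpolants of a formula with $n$ subformulas have $2^{O(n)}$
subformulas and can be computed in time $2^{O(n)}$. There is a matching lower
bound (Theorems~\ref{thm:upper} and~\ref{thm:lower}).
\item Let $L$ be a consistent intermediate logic. The extension of $\BiInt$ by $L$
has Craig interpolation iff $L$ is $\IPC$, Jankov's logic $\KC$, the
G\"odel--Dummett logic $\LC$ or classical logic $\CPC$. It has uniform
interpolation iff $L$ is $\IPC$ or $\CPC$ (Theorem~\ref{thm:classification}). In
particular, the two properties differ in the presence of coimplication.
\end{enumerate}

The method comes from the proof by Sierra Miranda and Studer \cite{sms} of uniform
Lyndon interpolation for Sacchetti's logics, which builds on the interpolation
templates of \cite{alm}. A template is a cyclic proof search, and the interpolant
is obtained by solving an equational system read off from it. The idea that we
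take from \cite{sms} is to put a counter on the sequents and use it to restrict
the cycles, so that every equation has a simple solution that preserves
polarities. Their counter records modal depth modulo a fixed number. Ours records
how often the search may still change direction. We verify the interpolant
semantically, as a bisimulation quantifier in the tradition of
\cite{gz-sheaf,visser}, with polarities treated as in \cite{kurahashi}.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes the notation and proves two lemmas on fixed points.
Section~\ref{sec:ulip} constructs the interpolants, and Section~\ref{sec:size}
bounds their size. Section~\ref{sec:extensions} classifies the extensions of
$\BiInt$ by intuitionistic axioms.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bi-intuitionistic logic}

Formulas are built from a countably infinite set $\var$ of variables by
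\[
\phi ::= p \mid \bot \mid \top \mid \phi\wedge\phi \mid \phi\vee\phi \mid
\phi\to\phi \mid \phi\coimp\phi .
\]
We put $\neg\phi:=\phi\to\bot$ and $\coneg\phi:=\top\coimp\phi$. The \emph{size}
$|\phi|$ is the number of distinct subformulas of $\phi$. The \emph{depth}
$\dep(\phi)$ is the maximal nesting of $\to$ and $\coimp$ in $\phi$.

A \emph{frame} is a nonempty poset. A \emph{model} is a frame together with an
upset for each variable, on which that variable is true. The constants, $\wedge$
and $\vee$ are evaluated pointwise. A \emph{witness} for a pair $(\alpha,\beta)$
is a point at which $\alpha$ is true and $\beta$ is false, and we put
\begin{align*}
w\models\alpha\to\beta &\iff \text{no $v\geq w$ is a witness for $(\alpha,\beta)$},\\
w\models\alpha\coimp\beta &\iff \text{some $v\leq w$ is a witness for $(\alpha,\beta)$}.
\end{align*}
Formulas are \emph{persistent}: each is true on an upset. The logic $\BiInt$ is
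the set of formulas true at all points of all models. For an axiomatization see
\cite{gore-shillito}.

A \emph{direction} is an element $d$ of $\{\up,\dn\}$. In any poset,
$u\leq_{\up}v$ means $u\leq v$ and $u\leq_{\dn}v$ means $v\leq u$. We write $<_d$
for the strict version of $\leq_d$, and $\up u$ for $\{v\mid u\leq v\}$.

\subsection{Interpolation and morphisms}

The sets $\voc_+(\phi)$ and $\voc_-(\phi)$ consist of the variables that occur
positively and negatively in $\phi$. Polarity is reversed in the left argument of
$\to$ and in the right argument of $\coimp$, and nowhere else. A \emph{vocabulary}
is a pair $V=(V_+,V_-)$ of possibly infinite sets of variables. Inclusion and
intersection of vocabularies are componentwise. We put $\overline V=(V_-,V_+)$ and
$\voc(\phi)=(\voc_+(\phi),\voc_-(\phi))$. A \emph{$V$-formula} is a formula $\phi$
with $\voc(\phi)\subseteq V$.

\begin{definition}
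Let $\Lambda$ be a logic. A $V$-formula $\iota$ is
\begin{enumerate}
\item a \emph{right interpolant} of $\phi$ over $V$ if $\Lambda\vdash\phi\to\iota$,
and $\Lambda\vdash\iota\to\psi$ for every $V$-formula $\psi$ with
$\Lambda\vdash\phi\to\psi$;
\item a \emph{left interpolant} of $\phi$ over $V$ if $\Lambda\vdash\iota\to\phi$,
and $\Lambda\vdash\psi\to\iota$ for every $V$-formula $\psi$ with
$\Lambda\vdash\psi\to\phi$.
\end{enumerate}
$\Lambda$ has \emph{uniform Lyndon interpolation} if, for all $\phi$ and $V$, both
interpolants exist and can be chosen with $\voc(\iota)\subseteq\voc(\phi)$. It has
\emph{uniform interpolation} if, whenever $V_+=V_-$, both exist and can be chosen
to contain only variables of $\phi$. It has \emph{Craig interpolation} if, whenever
$\Lambda\vdash\phi\to\psi$, there is an $\iota$ in the common variables of $\phi$
and $\psi$ with $\Lambda\vdash\phi\to\iota$ and $\Lambda\vdash\iota\to\psi$.
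\end{definition}

Each of these three properties implies the next. Right interpolants are unique up
to provable equivalence, and so are left interpolants.

\begin{definition}
A \emph{morphism} $f\colon M\to N$ of frames is a monotone map that satisfies, for
both directions $d$, the \emph{$d$-back condition}: if $f(u)\leq_d v$, then
$v=f(u')$ for some $u'$ with $u\leq_d u'$. If $M$ and $N$ are models, a morphism
$f$ is a \emph{$V$-morphism} if for all $u$
\[
u\models p\ \Longrightarrow\ f(u)\models p\quad(p\in V_+),\qquad\qquad
f(u)\models p\ \Longrightarrow\ u\models p\quad(p\in V_-).
\]
\end{definition}

A simultaneous induction on formulas gives the following.

\begin{lemma}\label{lem:preservation}
Let $f$ be a $V$-morphism. A $V$-formula that is true at $u$ is true at $f(u)$. A
$\overline V$-formula that is true at $f(u)$ is true at $u$.
\end{lemma}

The next lemma will allow us to ignore the polarities that do not occur in $\phi$.

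\begin{lemma}\label{lem:factor}
Let $f\colon M\to N$ be a $(V\cap V')$-morphism. There is a model $M'$ on the frame
of $M$ such that the identity $M\to M'$ is a $V'$-morphism and $f\colon M'\to N$
is a $V$-morphism.
\end{lemma}
\begin{proof}
Make $p$ true at $u$ in $M'$ iff either $p\in V'_+$ and $M,u\models p$, or
$p\in V_-$ and $N,f(u)\models p$. This defines an upset, and the conditions for
$V'_+$ and $V_-$ hold. Suppose $M',u\models p$. If $p\in V'_-$, then
$M,u\models p$, because in the second case $p\in V_-\cap V'_-$. If $p\in V_+$,
then $N,f(u)\models p$, because in the first case $p\in V_+\cap V'_+$.
\end{proof}

\subsection{Modal expressions and fixed points}

Our equations describe sets of points that need not be upsets. We therefore write
them in an auxiliary language of \emph{expressions}:
\[
\theta ::= p\mid\overline p\mid\bot\mid\top\mid\theta\wedge\theta\mid
\theta\vee\theta\mid[d]\theta\mid\dia d\theta .
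\]
Expressions are evaluated in the same models as formulas. The literal
$\overline p$ is true where $p$ is false. The expression $[d]\theta$ is true at
$w$ if $\theta$ is true at all $v$ with $w\leq_d v$, and $\dia d\theta$ is true at
$w$ if $\theta$ is true at some such $v$. The De Morgan dual $\overline\theta$
defines the complement of $\theta$. We write $\equiv$ for equivalence at all
points of all models.

A \emph{$V$-expression} is one whose literals are among the $p$ with $p\in V_+$
and the $\overline p$ with $p\in V_-$. By induction, if $f$ is a $V$-morphism, a
$V$-expression that is true at $u$ is true at $f(u)$.

The templates will produce only one kind of equation. Its solution is analogous to
the fixed points $\Box\phi(\top)$ from \cite{kurahashi-okawa} that are used in
\cite{sms}.

\begin{lemma}\label{lem:fixpoint}
Let $A,B$ be expressions and $\theta:=A\wedge[d](A\vee B)$. Then
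$\theta\equiv A\wedge[d](\theta\vee B)$.
\end{lemma}
\begin{proof}
The right side implies the left side because $\theta$ implies $A$. Conversely, let
$w\models\theta$ and $w\leq_d v$. Then $v\models A\vee B$, and
$v\models[d](A\vee B)$ by transitivity. So $v\models\theta\vee B$.
\end{proof}

We also have to return from expressions to formulas. Conjunctive normal forms
would do this at exponential cost. We avoid that cost by computing a second fixed
point. It is reached by finite iteration, as are the fixed points of positive
intuitionistic formulas in Ruitenburg's theorem \cite{ruitenburg}.

\begin{lemma}\label{lem:translation}
Let $\theta$ be a $V$-expression with $s$ distinct subexpressions.
\begin{enumerate}
\item Each of $[\up]\theta$ and $\dia\dn\theta$ is equivalent to a $V$-formula.
\item Each of $\dia\up\theta$ and $[\dn]\theta$ defines the complement of a
$\overline V$-formula.
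\end{enumerate}
These formulas have size $O(s^3)$. If common subterms are shared, they can be
computed in polynomial time.
\end{lemma}
\begin{proof}
We use induction on the nesting of modalities, for all $V$ at once. Item 2 is
item 1 for the $\overline V$-expression $\overline\theta$, so we prove item 1.
Apply the induction hypothesis to the outermost modal subexpressions of $\theta$.
This gives
\[
\theta\equiv B(\alpha_1,\dots,\alpha_m,\overline{\beta_1},\dots,\overline{\beta_r}),
\]
where $B$ is built with $\bot,\top,\wedge,\vee$, the $\alpha_i$ are $V$-formulas,
the $\beta_i$ are $\overline V$-formulas, and the bar denotes complement. Define
$V$-formulas by
\begin{align*}
\chi_0&:=\bot, & \chi_{j+1}&:=B(\vec\alpha,\ \beta_1\to\chi_j,\dots,\beta_r\to\chi_j),\\
\xi_0&:=\top, & \xi_{j+1}&:=B(\vec\alpha,\ \xi_j\coimp\beta_1,\dots,\xi_j\coimp\beta_r).
\end{align*}

\emph{Proof that $\chi_{r+1}\equiv[\up]\theta$.}
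We first show by induction that $\chi_j$ implies $\theta$. Let
$w\models\chi_{j+1}$. If $w\models\chi_j$, we are done. Otherwise $\beta_i$ is
false at $w$ whenever $\beta_i\to\chi_j$ is true there, so $w\models\theta$ by the
monotonicity of $B$. By persistence, $\chi_j$ also implies $[\up]\theta$.

Conversely, we show that $w\models\chi_j$ whenever $w\models[\up]\theta$ and fewer
than $j$ of the $\beta_i$ are false at $w$. This is vacuous for $j=0$. Assume the
hypothesis for $j+1$, and let $\beta_i$ be false at $w$. If $v\geq w$ satisfies
$\beta_i$, then $v\models[\up]\theta$ and fewer than $j$ of
$\beta_1,\dots,\beta_r$ are false at $v$, so $v\models\chi_j$. Hence
$w\models\beta_i\to\chi_j$. Since $w\models\theta$, monotonicity gives
$w\models\chi_{j+1}$.

\emph{Proof that $\xi_{r+1}\equiv\dia\dn\theta$.}
If $w$ satisfies $\theta$ and $\xi_j$, then it satisfies $\xi_j\coimp\beta_i$ for
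each $\beta_i$ that is false at $w$, and hence it satisfies $\xi_{j+1}$. So
$\theta$ implies every $\xi_j$, and by persistence so does $\dia\dn\theta$.

Conversely, we show that $w\not\models\xi_j$ whenever $w\not\models\dia\dn\theta$
and fewer than $j$ of the $\beta_i$ are true at $w$. Assume the hypothesis for
$j+1$, and let $\beta_i$ be true at $w$. By induction, each $v\leq w$ that refutes
$\beta_i$ refutes $\xi_j$. Hence $w\not\models\xi_j\coimp\beta_i$. Since
$w\not\models\theta$, monotonicity gives $w\not\models\xi_{j+1}$.

Each modal subexpression is translated once. As $r\leq s$ and $B$ has at most $s$
distinct subterms, it contributes $O(s^2)$ new subformulas.
\end{proof}

\section{Uniform Lyndon interpolation}\label{sec:ulip}

\subsection{Preinterpolant}

Fix a formula $\phi$ and a vocabulary $U\subseteq\voc(\phi)$ or
$U\subseteq\overline{\voc(\phi)}$. Let $\Sigma$ be the set of subformulas of
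$\phi$, and let $K:=\dep(\phi)+1$. We work with sequents
$t\Rightarrow\Sigma\setminus t$ that are saturated under analytic cut, and we
identify such a sequent with its left side.

\begin{definition}
A \emph{type} is a set $t\subseteq\Sigma$ that satisfies the following conditions
whenever the constant or compound formula concerned is in $\Sigma$.
\begin{enumerate}
\item $\bot\notin t$ and $\top\in t$.
\item $\alpha\wedge\beta\in t$ iff $\alpha\in t$ and $\beta\in t$; and
$\alpha\vee\beta\in t$ iff $\alpha\in t$ or $\beta\in t$.
\item If $\alpha\in t$ and $\beta\notin t$, then $\alpha\to\beta\notin t$ and
$\alpha\coimp\beta\in t$.
\end{enumerate}
Types are ordered by inclusion. A pair $(\alpha,\beta)$ is an \emph{$\up$-demand}
of $t$ if $\alpha\to\beta\in\Sigma\setminus t$, and a \emph{$\dn$-demand} of $t$ if
$\alpha\coimp\beta\in t$. A type $s$ \emph{meets} $(\alpha,\beta)$ if
$\alpha\in s$ and $\beta\notin s$. We write $D_d(t)$ for the set of $d$-demands of
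$t$ that $t$ itself does not meet.
\end{definition}

The formulas of $\Sigma$ that are true at a point form a type, the \emph{type of
the point}. Put $d_k:=\up$ for odd $k$ and $d_k:=\dn$ for even $k$.

\begin{definition}
The \emph{interpolation template} of $\phi$ is the graph whose nodes are the pairs
$(k,t)$ with $0\leq k\leq K$ and $t$ a type. The nodes $(0,t)$ are leaves. For
$k\geq1$ and $d=d_k$, the successors of $(k,t)$ are $(k-1,t)$ and all $(k,s)$ with
$t\leq_d s$. The \emph{equational system} of the template is
\begin{align}
x_{0,t}&=\bigwedge_{p\in U_+\cap t}p\ \wedge\bigwedge_{p\in U_-\setminus t}\overline p,
\label{eq:zero}\\
x_{k,t}&=x_{k-1,t}\ \wedge
\bigwedge_{\delta\in D_d(t)}\dia d\Bigl(\bigvee_{\substack{t<_d s\\ s\text{ meets }\delta}}x_{k,s}\Bigr)
\ \wedge\ [d]\Bigl(\bigvee_{t\leq_d s}x_{k,s}\Bigr)
\qquad(k\geq1,\ d=d_k).\label{eq:step}
\end{align}
\end{definition}

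Without the counter $k$, a cycle could use both directions, and its equation would
describe zigzags of unbounded length. With the counter, the only cycles are loops,
and Lemma~\ref{lem:fixpoint} applies to them.

\begin{definition}[Preinterpolant]
The \emph{preinterpolant} $\theta_{0,t}$ is the right side of \eqref{eq:zero}. For
$k\geq1$ and $d=d_k$ we put
$\theta_{k,t}:=A_{k,t}\wedge[d](A_{k,t}\vee B_{k,t})$, where
\[
A_{k,t}:=\theta_{k-1,t}\wedge\bigwedge_{\delta\in D_d(t)}\dia d
\Bigl(\bigvee_{\substack{t<_d s\\ s\text{ meets }\delta}}\theta_{k,s}\Bigr),
\qquad
B_{k,t}:=\bigvee_{t<_d s}\theta_{k,s}.
\]
The recursion is on $k$ and, for fixed $k$, on the number of types $s$ with
$t<_d s$.
\end{definition}

The preinterpolants are $U$-expressions. By Lemma~\ref{lem:fixpoint} they solve
\eqref{eq:zero} and \eqref{eq:step} up to $\equiv$.

\subsection{Interpolant}

The next two lemmas show that $\theta_{K,t}$ is true exactly at the images, under
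$U$-morphisms, of points of type $t$.

\begin{lemma}\label{lem:first}
In every model, a point of type $t$ satisfies $\theta_{k,t}$ for all $k\leq K$.
\end{lemma}
\begin{proof}
We follow the recursion that defines $\theta_{k,t}$. The case $k=0$ is clear. Let
$k\geq1$ and $d=d_k$, and let $u$ have type $t$. Each $\delta\in D_d(t)$ has a
witness $v$ with $u\leq_d v$. The type $s$ of $v$ meets $\delta$, so $s\neq t$,
and $t<_d s$ by persistence. By the induction hypothesis, $v\models\theta_{k,s}$
and $u\models\theta_{k-1,t}$. Thus every point of type $t$ satisfies $A_{k,t}$.

Now let $u\leq_d v$. If $v$ has type $t$, then $v\models A_{k,t}$, as we have just
seen. Otherwise its type $s$ satisfies $t<_d s$, and $v\models B_{k,t}$ by the
induction hypothesis.
\end{proof}

\begin{lemma}\label{lem:second}
If $N,w\models\theta_{K,t}$, then there are a $U$-morphism $f\colon M\to N$ and a
point $u$ of type $t$ with $f(u)=w$.
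\end{lemma}
\begin{proof}
We arrange the values of the counter in a zigzag: $k\preceq l$ iff $k=l$, or $k$ is
even and $|k-l|=1$. This is a partial order. The points of $M$ are
\begin{itemize}
\item the triples $(v,s,k)$ where $1\leq k\leq K$, $s$ is a type and
$N,v\models\theta_{k,s}$;
\item the triples $(v,\varnothing,0)$ for all $v\in N$.
\end{itemize}
We put $(v,s,k)\leq(v',s',k')$ iff $v\leq v'$, $s\subseteq s'$ and $k\preceq k'$. A
variable $p$ is true at $(v,s,k)$ iff $p\in s$, or $p\in U_-$ and $v\models p$. This
defines an upset. Let $f(v,s,k):=v$, which is a monotone map.

\emph{Conditions on variables.}
If $(v,s,k)\in M$ and $k\geq1$, then $v\models\theta_{l,s}$ for all $l\leq k$. In
particular $v\models\theta_{0,s}$, so every $p\in U_+\cap s$ is true at $v$. This
gives the condition for $U_+$, which is trivial for $k=0$. The condition for $U_-$
holds by definition. Moreover, for $k\geq1$, every $p\in U_-$ that is true at $v$
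belongs to $s$. Hence
\begin{equation}\label{eq:atoms}
(v,s,k)\models p\iff p\in s\qquad(k\geq1).
\end{equation}

\emph{Back conditions.}
Let $(v,s,k)\in M$ and $v\leq_d v'$. If $k=0$, we take $(v',\varnothing,0)$.
Otherwise let $l$ be the element of $\{k,k-1\}$ with $d_l=d$, and note that
$k\preceq_d l$. If $l=0$, then $d=\dn$ and we again take $(v',\varnothing,0)$. If
$l\geq1$, then $v\models\theta_{l,s}$. By the last conjunct of \eqref{eq:step}
there is a type $s'$ with $s\leq_d s'$ and $v'\models\theta_{l,s'}$, and we take
$(v',s',l)$. So $f$ is a $U$-morphism.

\emph{Types.}
We show by induction on $\gamma\in\Sigma$ that
\begin{equation}\label{eq:truth}
(v,s,k)\models\gamma\iff\gamma\in s\qquad\text{whenever }k>\dep(\gamma).
\end{equation}
For variables this is \eqref{eq:atoms}. For the constants, $\wedge$ and $\vee$ it
follows from the definition of a type. Let $\gamma=\alpha\to\beta$ and $d=\up$, or
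$\gamma=\alpha\coimp\beta$ and $d=\dn$. Then $k\geq2$. Every point comparable with
$(v,s,k)$ has third component at least $k-1$, so the induction hypothesis for
$\alpha$ and $\beta$ applies to it. It therefore suffices to show that
$(\alpha,\beta)$ is a $d$-demand of $s$ iff there is a point $(v',s',k')$ with
$(v,s,k)\leq_d(v',s',k')$ such that $s'$ meets $(\alpha,\beta)$.

Suppose that there is such a point. Then $(\alpha,\beta)$ is a $d$-demand of $s'$
by condition 3 for types. As $s\leq_d s'$, it is also a $d$-demand of $s$.

Conversely, let $(\alpha,\beta)$ be a $d$-demand of $s$. If $s$ meets it, we take
$(v,s,k)$ itself. Otherwise it belongs to $D_d(s)$. Choose $l\in\{k,k-1\}$ with
$d_l=d$. Then $l\geq1$ and $v\models\theta_{l,s}$. By \eqref{eq:step} there are $v'$
and $s'$ such that $v\leq_d v'$, $s<_d s'$, $s'$ meets $(\alpha,\beta)$ and
$v'\models\theta_{l,s'}$. We take $(v',s',l)$.

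By \eqref{eq:truth}, the point $u:=(w,t,K)$ has type $t$.
\end{proof}

\begin{theorem}\label{thm:ulip}
$\BiInt$ has uniform Lyndon interpolation. The right interpolant $\exists_V\phi$
and the left interpolant $\forall_V\phi$ of $\phi$ over $V$ satisfy, for every
model $N$ and point $w$:
\begin{enumerate}
\item $w\models\exists_V\phi$ iff there are a $V$-morphism $f\colon M\to N$ and a
point $u\models\phi$ with $f(u)=w$;
\item $w\not\models\forall_V\phi$ iff there are a $\overline V$-morphism
$f\colon M\to N$ and a point $u\not\models\phi$ with $f(u)=w$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $U:=V\cap\voc(\phi)$ and $\theta:=\bigvee_{t\ni\phi}\theta_{K,t}$. We claim
that $w\models\theta$ iff the right side of item 1 holds. Suppose that $f$ and $u$
are given. Then $u\models\theta$ by Lemma~\ref{lem:first}, and $w\models\theta$
since $\theta$ is a $V$-expression. Conversely, if $w\models\theta$,
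Lemma~\ref{lem:second} gives a $U$-morphism $f$ and a point $u\models\phi$ with
$f(u)=w$. By Lemma~\ref{lem:factor} with $V'=\voc(\phi)$, a change of valuation
makes $f$ a $V$-morphism. By Lemma~\ref{lem:preservation}, $\phi$ remains true at
$u$. This proves the claim.

By the claim, the $\up$-back condition and the persistence of $\phi$, the
expression $\theta$ defines an upset. So $\theta\equiv[\up]\theta$, and
Lemma~\ref{lem:translation} gives an equivalent $U$-formula $\exists_V\phi$. This
proves item 1. Taking $f$ to be the identity, we get
$\BiInt\vdash\phi\to\exists_V\phi$. Let $\psi$ be a $V$-formula with
$\BiInt\vdash\phi\to\psi$, and let $w\models\exists_V\phi$. For $f$ and $u$ as in
item 1 we have $u\models\psi$, so $w\models\psi$ by Lemma~\ref{lem:preservation}.
Thus $\exists_V\phi$ is a right interpolant.

For the left interpolant, form the preinterpolants $\theta'_{k,t}$ over
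$\overline U$, and let $\theta':=\bigvee_{t\not\ni\phi}\theta'_{K,t}$. The same
argument, with $\overline V$ and $V'=\overline{\voc(\phi)}$, shows that
$w\models\theta'$ iff the right side of item 2 holds. Hence $\theta'$ defines a
downset, and $\theta'\equiv\dia\up\theta'$. By Lemma~\ref{lem:translation} it
defines the complement of a $U$-formula $\forall_V\phi$. This proves item 2, and
the identity morphism gives $\BiInt\vdash\forall_V\phi\to\phi$. Let $\psi$ be a
$V$-formula with $\BiInt\vdash\psi\to\phi$, and let $w\not\models\forall_V\phi$.
For $f$ and $u$ as in item 2 we have $u\not\models\psi$, so $w\not\models\psi$ by
Lemma~\ref{lem:preservation}.
\end{proof}

Write $\exists p\,\phi$ and $\forall p\,\phi$ for the interpolants over
$V_+=V_-=\var\setminus\{p\}$. By definition they obey the rules for quantifiers.
They also commute with substitution, so they interpret propositional quantifiers
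inside $\BiInt$, as Pitts' interpolants do inside $\IPC$.

\begin{corollary}
Let $\sigma$ be a substitution such that $\sigma(p)=p$ and $p$ does not occur in
$\sigma(q)$ for $q\neq p$. Then
$\sigma(\exists p\,\phi)\equiv\exists p\,\sigma(\phi)$ and
$\sigma(\forall p\,\phi)\equiv\forall p\,\sigma(\phi)$.
\end{corollary}
\begin{proof}
Let $N^\sigma$ be $N$ with each $q$ interpreted as $\sigma(q)$. For the present
$V$, a $V$-morphism into $N$ or into $N^\sigma$ is given by a morphism of frames
and an upset for $p$, because the other variables are interpreted by preimages. By
Lemma~\ref{lem:preservation}, if these data yield the model $M$ over $N$, they
yield $M^\sigma$ over $N^\sigma$. Now apply Theorem~\ref{thm:ulip}.
\end{proof}

\section{Size of the interpolants}\label{sec:size}

In this section formulas are represented with shared subformulas.

\begin{theorem}\label{thm:upper}
Given $\phi$ and $V\cap\voc(\phi)$, the interpolants $\exists_V\phi$ and
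$\forall_V\phi$ can be computed in time $2^{O(|\phi|)}$. In particular, they have
size $2^{O(|\phi|)}$.
\end{theorem}
\begin{proof}
Let $n=|\phi|$. There are at most $2^n$ types, and $K\leq n$. Each node of the
template contributes $O(n2^n)$ subexpressions to the preinterpolants. The
translation of Lemma~\ref{lem:translation} takes polynomial time.
\end{proof}

\begin{remark}
If $\phi$ does not contain $\coimp$, we can take $K=1$. Indeed, the points
$(v,s,1)$ form an upset of $M$, and the proof of \eqref{eq:truth} applies to them
for all $\gamma\in\Sigma$, with $l=1$. Only $\up$-modalities then occur, and their
translation does not introduce $\coimp$. So in this case we obtain Pitts'
interpolants, with the same bound.
\end{remark}

The lower bound uses the fooling set argument for set disjointness from
communication complexity \cite{kushilevitz-nisan}.

\begin{theorem}\label{thm:lower}
For every $n\geq1$ there are a formula $\phi_n$ of size $O(n)$ and a vocabulary $V$
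with $V_+=V_-$ such that every left interpolant of $\phi_n$ over $V$ has size at
least $2^n/3$. The same statement holds for right interpolants.
\end{theorem}
\begin{proof}
Take variables $p_i^c,q_i^c,r_i^c$ for $i<n$ and $c<2$. Let $V_+=V_-$ consist of
the $q_i^c$ and the $r_i^c$, and put
\[
\phi_n:=\bigwedge_{i}(p_i^0\vee p_i^1)\to
\Bigl(\neg\bigwedge_{i,c}(p_i^c\to q_i^c)\ \vee\ \neg\bigwedge_{i,c}(p_i^c\to r_i^c)\Bigr).
\]
For $a,b\subseteq\{0,1\}^n$, the model $N_{a,b}$ consists of three blocks: a least
point $w$, maximal points $x_e$ for $e\in a$, and maximal points $y_e$ for
$e\in b$. No variable is true at $w$. The variables true at $x_e$ are the
$q_i^{e_i}$, and those true at $y_e$ are the $r_i^{e_i}$.

Let $\iota$ be a left interpolant. By Theorem~\ref{thm:ulip}(2), $\iota$ is false
at $w$ iff $a\cap b\neq\varnothing$. Indeed, if $e\in a\cap b$, we refute $\phi_n$
at $w$ by making the $p_i^{e_i}$ true everywhere. Conversely, suppose that $\phi_n$
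is refuted in a model with a $V$-morphism into $N_{a,b}$. Then, for some $e$, that
model has a point satisfying all $q_i^{e_i}$ and a point satisfying all
$r_i^{e_i}$. Their images are $x_e$ and $y_e$.

Write $a^{\mathrm c}$ for the complement of $a$. The \emph{record} of $a$ lists,
for each subformula $\alpha\to\beta$ or $\alpha\coimp\beta$ of $\iota$, the blocks
of $N_{a,a^{\mathrm c}}$ that contain a witness for $(\alpha,\beta)$. There are at
most $8^{|\iota|}$ records. Suppose that $a$ and $b$ have the same record, and
consider $N_{a,b^{\mathrm c}}$. In this model, $w$ and the $x_e$ satisfy the same
subformulas of $\iota$ as in $N_{a,a^{\mathrm c}}$, and the $y_e$ satisfy the same
ones as in $N_{b,b^{\mathrm c}}$. This follows by induction, since the truth of
$\alpha\to\beta$ or $\alpha\coimp\beta$ at a point of a given block depends only on
whether that point is a witness and on which of the other blocks contain one.

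Hence $\iota$ is true at $w$ in $N_{a,b^{\mathrm c}}$, so $a\subseteq b$. By
symmetry $a=b$. Therefore $8^{|\iota|}\geq2^{2^n}$.

For right interpolants, dualize: exchange $\bot$ with $\top$, $\wedge$ with $\vee$,
and $\alpha\to\beta$ with $\beta\coimp\alpha$. This corresponds to reversing the
order of a model and complementing its valuation. So it reverses provable
implications, and it preserves size.
\end{proof}

\section{Extensions by intuitionistic axioms}\label{sec:extensions}

Let $L$ be a consistent intermediate logic. We write $\bi(L)$ for the least set of
formulas that contains $\BiInt$ and $L$ and is closed under substitution, modus
ponens and the rule $\phi\,/\,\neg\coneg\phi$. An \emph{$L$-frame} is a frame that
validates $L$. It also validates $\bi(L)$. Recall that $\KC$, $\LC$ and $\BD$
extend $\IPC$ by $\neg p\vee\neg\neg p$, by $(p\to q)\vee(q\to p)$ and by
$p\vee(p\to q\vee\neg q)$, respectively.

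For a set $P$ of variables, the \emph{canonical model} $\can_P$ consists of the
prime $\bi(L)$-theories in the variables $P$, ordered by inclusion. We use the
following standard facts; see \cite{wolter} and, for their intuitionistic part,
\cite{cz}.
\begin{enumerate}
\item[(C1)] A formula in the variables $P$ is true at $x\in\can_P$ iff it belongs
to $x$. Let $\Gamma,\Delta$ be sets of such formulas, and suppose that
$\bi(L)\nvdash\bigwedge\Gamma_0\to\bigvee\Delta_0$ for all finite
$\Gamma_0\subseteq\Gamma$ and $\Delta_0\subseteq\Delta$. Then some point includes
$\Gamma$ and is disjoint from $\Delta$.
\item[(C2)] The union and the intersection of a nonempty chain of points are
points.
\item[(C3)] For $Q\subseteq P$, restriction is a morphism $\can_P\to\can_Q$.
\item[(C4)] If $\KC\subseteq L$, each $\up x$ has a greatest element $\hat x$. If
$\LC\subseteq L$, each $\up x$ is a chain. If $\BD\subseteq L$, there is no chain
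of three points.
\end{enumerate}

\subsection{Craig interpolation without uniform interpolation}

We start with an argument by products of models, of the kind used in modal logic
\cite{marx}.

\begin{lemma}\label{lem:craig}
$\bi(\KC)$ and $\bi(\LC)$ have Craig interpolation.
\end{lemma}
\begin{proof}
Let $L$ be $\KC$ or $\LC$. Suppose that $\phi\to\psi$ has no Craig interpolant in
$\bi(L)$; we show that it is not provable. Let $P$ and $P'$ be the sets of
variables of $\phi$ and $\psi$, let $Q=P\cap P'$, and let
$f\colon\can_P\to\can_Q$ and $g\colon\can_{P'}\to\can_Q$ be the restrictions.

By (C1), some $z_0\in\can_Q$ contains every formula over $Q$ that is provably
implied by $\phi$, and none that provably implies $\psi$. By (C1) again, there are
$x_0\ni\phi$ with $f(x_0)\subseteq z_0$ and $y_0\not\ni\psi$ with
$z_0\subseteq g(y_0)$. Using (C3), we move $x_0$ up and $y_0$ down so that
$f(x_0)=g(y_0)=z_0$.

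It now suffices to find an $L$-frame with morphisms into $\can_P$ and $\can_{P'}$
that agree over $\can_Q$ and send some point to $x_0$ and $y_0$. If the variables
are interpreted by preimages, that point refutes $\phi\to\psi$ by
Lemma~\ref{lem:preservation}.

Let $H:=\{(x,y)\mid f(x)=g(y)\}$ with the product order. Its projections are
morphisms, since $f$ and $g$ are. If $(x,y)\in H$, then $f(\hat x)$ and
$g(\hat y)$ are both the greatest point above $f(x)$. So $(\hat x,\hat y)$ is the
greatest point of $H$ above $(x,y)$, and $H$ is a $\KC$-frame. This settles the
case $L=\KC$.

Let $L=\LC$. We claim that any $(x',y')\leq(x,y)$ in $H$ are the endpoints of a
chain in $H$ whose projections are the intervals $[x',x]$ and $[y',y]$. By (C3) and
(C4), both intervals are chains that map onto $[f(x'),f(x)]$. For each $z$ in the
latter interval, its fibres $I_z\subseteq[x',x]$ and $J_z\subseteq[y',y]$ have
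least and greatest elements by (C2). The required chain is
\[
\bigcup_z\ \bigl(I_z\times\{\min J_z\}\bigr)\cup\bigl(\{\max I_z\}\times J_z\bigr).
\]

Let $H'$ consist of the chains $C\subseteq H$ that have a least element
$(x_C,y_C)$ and whose projections are $\up x_C$ and $\up y_C$. Put $C\leq D$ if $D$
is a final segment of $C$. The principal upsets of $H'$ are chains, so $H'$ is an
$\LC$-frame. The maps $C\mapsto x_C$ and $C\mapsto y_C$ are monotone. They satisfy
the $\up$-back condition, because every element of $C$ starts a final segment that
belongs to $H'$. For the $\dn$-back condition let $x'\leq x_C$. Choose
$y'\leq y_C$ with $g(y')=f(x')$, and extend $C$ downwards to $(x',y')$ by the
claim. The second map is treated symmetrically. Finally, the claim for
$(x_0,y_0)\leq(\hat x_0,\hat y_0)$ gives an element of $H'$ that is sent to $x_0$
and $y_0$.
\end{proof}

The next proof adapts the counterexample for $\mathsf{S4}$ in \cite{gz-s4}, where a
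quantifier would express the existence of an infinite alternating sequence. We
place the sequence on the teeth of a comb. Combs are used in \cite{bmm} to study
local tabularity above $\bi(\LC)$.

\begin{lemma}\label{lem:nouip}
Neither $\bi(\KC)$ nor $\bi(\LC)$ has uniform interpolation.
\end{lemma}
\begin{proof}
Let $L$ be $\KC$ or $\LC$. Define expressions by
\[
E:=r\wedge\overline q,\qquad A:=p\wedge E,\qquad
\nabla\theta:=[\up](\overline q\vee\dia\dn\theta),\qquad
\Phi(\theta):=E\wedge\nabla(\overline r\wedge\nabla\theta).
\]
By Lemma~\ref{lem:translation} there are formulas
\[
\phi\equiv\dia\dn A\wedge[\up][\dn]\bigl(\overline A\vee\Phi(A)\bigr),\qquad
\psi_k\equiv\dia\dn\Phi^k(E)\quad(k\in\mathbb N),
\]
where $\psi_k$ contains only $q$ and $r$.

Let $x\models\phi$ in the canonical model. By (C4), the set of points below
$\hat x$ is closed upwards as well as downwards. On this set $A$ implies $\Phi(A)$.
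Since $\Phi$ is monotone, on this set $A$ also implies $\Phi^k(A)$ and hence
$\Phi^k(E)$. So $x\models\psi_k$, and therefore $\bi(L)\vdash\phi\to\psi_k$. Suppose
that $\iota$ is a right interpolant of $\phi$ over $V_+=V_-=\{q,r\}$. Then
$\bi(L)\vdash\iota\to\psi_k$ for all $k$.

The \emph{comb} over $\mathbb N$ has points $s_i$ and $t_i$ for $i\in\mathbb N$. Its
strict order consists of $s_i<s_j$ for $i<j$ and $t_i<s_j$ for $i\leq j$. It is an
$L$-frame, as its principal upsets are chains. Let $q$ be true at the $s_i$, and
let $r$ be true at the $s_i$ and at the $t_i$ with even $i$. If $\theta$ is false at
all $s_j$, then $t_i\models\nabla\theta$ iff $t_j\models\theta$ for some $j\leq i$.
Hence $\Phi^k(E)$ is true exactly at the $t_i$ with $i$ even and $i\geq2k$. So no
point satisfies all $\psi_k$, and $\iota$ is false everywhere.

Now form the same model over a proper elementary extension of
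$(\mathbb N,\leq,\mathrm{even})$. Its frame is again an $L$-frame. Truth of $\iota$
at $s_i$ or at $t_i$ is a first-order property of $i$, so $\iota$ is still false
everywhere. Make $p$ true at all $s_i$ and at the $t_i$ with nonstandard $i$. If
$t_i\models A$, then $t_{i-2}\models A$ and
$t_{i-1}\models\overline r\wedge\nabla A$, so $t_i\models\Phi(A)$. Thus $\phi$ is
true at $s_i$ for nonstandard $i$. This contradicts $\bi(L)\vdash\phi\to\iota$.
\end{proof}

\subsection{Classification}

We follow Maksimova's strategy \cite{maksimova} of generating frames by
amalgamation. Here the maps to be amalgamated must also satisfy the $\dn$-back
condition.

\begin{lemma}\label{lem:amalgam}
Suppose that $\bi(L)$ has Craig interpolation. Let $X,Y$ be finite connected
$L$-frames, and let $f\colon X\to Z$ and $g\colon Y\to Z$ be surjective morphisms.
Then there are an upset $W$ of a canonical model and surjective morphisms
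$f'\colon W\to X$ and $g'\colon W\to Y$ with $ff'=gg'$, whose fibres are defined in
$W$ by conjunctions of literals.
\end{lemma}
\begin{proof}
Take distinct variables $p_u$ for the points $u$ of $X$, $Y$ and $Z$. In each of
these frames, interpret the variable of its own point $u$ as $\up u$. In $X$ and
$Y$, interpret the $p_z$ with $z\in Z$ by preimages. Let $\Gamma_X$ be the set of
formulas in the variables interpreted in $X$ that are true throughout $X$. Define
$\Gamma_Y$ likewise.

Let $W$ be the set of points of the canonical model that include
$\Gamma_X\cup\Gamma_Y$. If $W$ were empty, then $\bi(L)\vdash\alpha\to\neg\beta$ for
some $\alpha\in\Gamma_X$ and $\beta\in\Gamma_Y$. A Craig interpolant would be true
throughout $X$, and hence throughout $Z$ and $Y$ by Lemma~\ref{lem:preservation}.
Then $\neg\beta$ would be true in $Y$, which is impossible. So $W$ is a nonempty
upset. It is also a downset, because $\Gamma_X$ and $\Gamma_Y$ are closed under
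$\alpha\mapsto\neg\coneg\alpha$.

If an expression $\theta$ in the variables of $X$ is true throughout $X$, then it is
true throughout $W$, since the formula equivalent to $[\up]\theta$ belongs to
$\Gamma_X$. Let $\lambda_x$ be the conjunction of the literals in these variables
that are true at $x\in X$. The $\lambda_x$ are mutually exclusive, and the
expressions
\[
\bigvee_{x}\lambda_x,\qquad
\overline{\lambda_x}\vee\Bigl([d]\bigvee_{x\leq_d x'}\lambda_{x'}\ \wedge
\bigwedge_{x\leq_d x'}\dia d\lambda_{x'}\Bigr)
\]
are true throughout $X$. So we obtain a morphism $f'$ by sending $w\in W$ to the
unique $x$ with $w\models\lambda_x$. It is surjective because $X$ is connected. We
define $g'$ in the same way. The points $ff'(w)$ and $gg'(w)$ satisfy the same
variables $p_z$, so they are equal.
\end{proof}

By (C2) and Zorn's lemma, every fibre of $f'$ or $g'$ has a maximal point. New
$L$-frames will be extracted from $W$ by the following lemma.

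\begin{lemma}\label{lem:image}
Let $h$ be a monotone map from an upset $W$ of a canonical model onto a finite
frame $F$. Suppose that $h$ satisfies the $\up$-back condition and that its fibres
are defined in $W$ by expressions. Then $F$ is an $L$-frame.
\end{lemma}
\begin{proof}
Fix a valuation on $F$. For each variable $p$, the preimage of its truth set is an
upset, defined in $W$ by an expression $\theta$ and therefore also by
$[\up]\theta$. By Lemma~\ref{lem:translation} it is defined in $W$ by a formula
$\sigma(p)$. For formulas $\alpha$ without $\coimp$, induction gives
$h(w)\models\alpha$ iff $w\models\sigma(\alpha)$. For $\alpha\in L$ the latter holds
by (C1).
\end{proof}

Let $\mathbf n$ be the chain with $n$ points. The \emph{fork} $F_k$ consists of a
root below $k$ maximal points, its \emph{tips}. To \emph{substitute} a frame $R$
for a point $z$ is to replace $z$ by a copy of $R$ whose points are related to all
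other points as $z$ was. The tree $T_{k,0}$ is a single point, and $T_{k,j+1}$ is
$F_k$ with $T_{k,j}$ substituted for every tip. We write $X^\top$ for $X$ with a new
greatest point. We use the following facts about consistent intermediate logics
\cite{cz,maksimova}.
\begin{enumerate}
\item[(F1)] If $L\neq\CPC$, then $\mathbf 2$ is an $L$-frame. If
$\BD\not\subseteq L$, then $\mathbf 3$ is one. If $\KC\not\subseteq L$, then $F_2$
is one. If $\KC\subseteq L$ and $\LC\not\subseteq L$, then $F_2^\top$ is one.
\item[(F2)] $\IPC$ is the logic of the frames $T_{k,j}$, $\KC$ is the logic of the
frames $T_{k,j}^\top$, and $\LC$ is the logic of the finite chains.
\end{enumerate}

\begin{lemma}\label{lem:generate}
Suppose that $\bi(L)$ has Craig interpolation and that $\mathbf 3$ is an $L$-frame.
Let $X^*$ stand for $X$ throughout, or for $X^\top$ throughout.
\begin{enumerate}
\item Let $Z$ be a finite connected frame with at least two points, and fix finite
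frames $R_z$ for $z\in Z$. Let $Z_I$ result from substituting $R_z$ for each
$z\in I$. If $I\cap J=\varnothing$ and $Z_I,Z_J$ are $L$-frames, then so is
$Z_{I\cup J}$.
\item Every finite chain is an $L$-frame. Adding a new least point to a finite
rooted $L$-frame gives an $L$-frame.
\item Let $T$ be finite and rooted. If $F_k^*$ and $T^*$ are $L$-frames, then so is
the result of substituting $T$ in $F_k^*$ for any set of tips of $F_k$.
\item If $F_2^*$ is an $L$-frame, then so are all $F_k^*$ and all $T_{k,j}^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Proof of 1. The maps $Z_I\to Z$ and $Z_J\to Z$ that collapse the substituted frames
are surjective morphisms. Apply Lemma~\ref{lem:amalgam}. Define
$h\colon W\to Z_{I\cup J}$ by $h(w)=g'(w)$ if $gg'(w)\in J$, and $h(w)=f'(w)$
otherwise. This map is monotone. It is onto and satisfies the $\up$-back condition:
a point lying over $J$ is lifted along $g'$, and any other point along $f'$. Now use
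Lemma~\ref{lem:image}.

Proof of 2. For $n\geq2$, substituting $\mathbf 2$ for one point of the chain with
$n$ points gives the chain with $n+1$ points, and doing so for two points gives the
chain with $n+2$ points. So item 1 yields all finite chains. A rooted frame with at
least two points results from $\mathbf 2$ by a substitution for the upper point. By
item 1, we may also substitute $\mathbf 2$ for the lower point.

Proof of 3. By symmetry and item 1, it suffices to treat a single tip. Let
$X=F_k^*$, and let $Y$ be $T^*$ with a new least point, which is an $L$-frame by
item 2. Collapsing the tips of $F_k$ in $X$, and $T$ in $Y$, gives morphisms onto
$Z=\mathbf 2^*$. Apply Lemma~\ref{lem:amalgam}, and choose $w$ maximal such that
$f'(w)$ is the root of $X$. Then $g'(w)$ is the root of $Y$. Hence some $w_1>w$ is
sent by $g'$ to the root of $T$, and $a:=f'(w_1)$ is a tip.

For $v\geq w$ put $h(v)=g'(v)$ if $f'(v)=a$, and $h(v)=f'(v)$ otherwise. This is a
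monotone map into $F_k^*$ with $T$ substituted for $a$, and only $w$ is sent to the
root. We check the $\up$-back condition. Points outside $T$ are lifted along $f'$.
Points of $T$ are lifted along $g'$, starting from $w_1$ if the given point is $w$.
For a point $v'$ obtained in the latter way, $f'(v')$ is a tip with $a\leq f'(v')$.
So $f'(v')=a$ and $h(v')=g'(v')$, as required. Thus $h$ is also onto, and
Lemma~\ref{lem:image} applies to $\up w$.

Proof of 4. The frame $F_1^*$ is a chain. Suppose that $F_k^*$ is an $L$-frame,
where $k\geq2$. Let $X$ be $F_k^*$ with $\mathbf 2$ substituted for every tip, and
call these $k$ copies of $\mathbf 2$ the \emph{branches}. By item 3, $X$ is an
$L$-frame. Let $Y=Y_0^*$, where the order of $Y_0$ is generated by
\[
b_0<b_1<b_2,\qquad c_0<c_1<c_2,\qquad b_0<c_2 .
\]
The frame $Y$ is connected. Its upset $\up b_0$ is $F_2^*$ with $\mathbf 2$
substituted for one tip, and its other principal upsets are chains. So $Y$ is an
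$L$-frame by items 2 and 3. Both $X$ and $Y$ have morphisms onto $Z=\mathbf 3^*$,
given by the height of a point.

Apply Lemma~\ref{lem:amalgam}, and choose $w$ maximal with $g'(w)=b_0$. Define
$h\colon\up w\to F_{k+1}^*$ as follows. The point $w$ goes to the root. A point
$v>w$ goes
\begin{itemize}
\item to the $i$-th tip, if $g'(v)\in\{b_1,b_2\}$ and $f'(v)$ lies in the $i$-th
branch;
\item to the $(k+1)$-st tip, if $g'(v)=c_2$;
\item to the added greatest point, if there is one and $g'(v)$ is the greatest
point of $Y$.
\end{itemize}
These cases are exhaustive, and $h$ is monotone. For $i\leq k$, some $v>w$ is sent by
$f'$ to the lower point of the $i$-th branch. Then $g'(v)$ lies above $b_0$ and has
the same height as $b_1$, so $g'(v)=b_1$. Hence the first $k$ tips are attained. The
$\up$-back condition for $g'$ shows that the last tip is attained, and that the
added greatest point, if any, is attained above every point. So $h$ is onto and
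satisfies the $\up$-back condition. By Lemma~\ref{lem:image}, $F_{k+1}^*$ is an
$L$-frame.

The statement for $T_{k,j}^*$ now follows from item 3 by induction on $j$.
\end{proof}

\begin{theorem}\label{thm:classification}
Let $L$ be a consistent intermediate logic.
\begin{enumerate}
\item $\bi(L)$ has Craig interpolation iff $L\in\{\IPC,\KC,\LC,\CPC\}$.
\item $\bi(L)$ has uniform interpolation iff $L\in\{\IPC,\CPC\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $\bi(\IPC)=\BiInt$. The logic $\bi(\CPC)$ is classical logic, with
$\alpha\coimp\beta$ equivalent to $\alpha\wedge\neg\beta$, so it has uniform
interpolation. By Theorem~\ref{thm:ulip} and Lemmas~\ref{lem:craig}
and~\ref{lem:nouip}, it remains to prove the implication from left to right in
item 1.

Suppose that $\bi(L)$ has Craig interpolation and $L\neq\CPC$. We first show that
$\BD\not\subseteq L$. Otherwise, by (C4), every point of the canonical model is
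minimal or maximal. A point that satisfies $p\wedge\coneg p$ is not minimal, so
\[
\bi(L)\vdash p\wedge\coneg p\to q\vee\neg q .
\]
A Craig interpolant has no variables, and hence is equivalent to $\bot$ or $\top$.
This is impossible, because on the $L$-frame $\mathbf 2$ the antecedent can be
satisfied and the consequent can be refuted.

So $\mathbf 3$ is an $L$-frame by (F1), and Lemma~\ref{lem:generate} applies. We
combine it with (F1) and (F2). If $\KC\not\subseteq L$, all $T_{k,j}$ are
$L$-frames, and $L=\IPC$. If $\KC\subseteq L$ and $\LC\not\subseteq L$, all
$T_{k,j}^\top$ are $L$-frames, and $L=\KC$. If $\LC\subseteq L$, then $L=\LC$,
because all finite chains are $L$-frames.
\end{proof}

\section*{Conclusion and future work}

We have extended Pitts' theorem to bi-intuitionistic logic, with control over
polarities and with an optimal single exponential bound. The proof rests on a
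counter that keeps the two directions out of each other's cycles. Among the
consistent proper extensions of $\BiInt$ by intuitionistic axioms, only classical
logic retains uniform interpolation.

Theorem~\ref{thm:classification} does not cover axioms that contain coimplication.
We do not know whether only finitely many axiomatic extensions of $\BiInt$ have
Craig interpolation. In view of \cite{kowalski-metcalfe}, it is also natural to ask
whether one can decide if a given formula has a uniform interpolant for the global
consequence relation.

\end{document}
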